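\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nb}{\mathcal N}
\newcommand{\len}{\ell}

\begin{document}

\title[Combination without compatibility of parabolics]{Combination of relatively quasiconvex subgroups without compatibility of parabolics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three combination theorems in a relatively hyperbolic group with arbitrary peripheral subgroups. The first implies that any finite collection of separable relatively quasiconvex subgroups has a relatively quasiconvex virtual join. This answers a question of Minasyan and Mineh. The second gives a presentation of the join of two subgroups whose parabolic subgroups need not be compatible, and contains the amalgamation theorems of Yang and of Mart\'inez-Pedroza and Sisto. The third is uniform over all conjugates of the given subgroups and allows additional generators.
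\end{abstract}

\maketitle

\section{Introduction}

Relatively quasiconvex subgroups of a relatively hyperbolic group are closed under intersection, but the subgroup generated by several of them can be badly distorted. Combination theorems aim to repair this by first passing to smaller subgroups. Given relatively quasiconvex subgroups $H_1,\dots,H_n$, two problems arise.
\begin{enumerate}
\item Are there finite index subgroups $\dot H_i\subset H_i$ whose \textit{virtual join} $\langle \dot H_1,\dots,\dot H_n\rangle$ is relatively quasiconvex?
\item What are the defining relations of such a join?
\end{enumerate}

For two quasiconvex subgroups of a hyperbolic group with separable intersection, Gitik \cite{Git} found a quasiconvex virtual join which is an amalgamated product. Baker and Cooper \cite{BC} treated geometrically finite groups with compatible parabolic subgroups. In relatively hyperbolic groups, amalgamation theorems were proved by Mart\'inez-Pedroza \cite{MP} when one subgroup is parabolic, by Yang \cite{Yang} when one subgroup is fully quasiconvex, and by Mart\'inez-Pedroza and Sisto \cite{MS} when the parabolic subgroups are compatible.

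The strongest results we know without compatibility are due to Minasyan and Mineh. They solve the first problem for two finitely generated subgroups under two assumptions \cite[Theorem 1.2]{MM}. The ambient group must be \textit{QCERF}, meaning that all its finitely generated relatively quasiconvex subgroups are separable, and the peripheral subgroups must be double coset separable. They ask whether the second assumption can be removed \cite[Section 1.1]{MM}. Under the same assumptions, Mineh \cite{Mineh} determined the parabolic subgroups of the join.

In this paper we remove the second assumption, reduce the first to separability of the given subgroups, and allow any number of subgroups. We also give an answer to the second problem for two subgroups with incompatible parabolics.

\medskip
\paragraph{1. \textbf{Combination theorems}}
Throughout, $G$ is an infinite finitely generated group, hyperbolic relative to a finite (possibly empty) collection of infinite proper subgroups. We fix a proper left invariant metric $d$ on $G$. The choice of $d$ affects only the values of the constants.

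\begin{thm}[Virtual join]\label{join}
Let $H_1,\dots,H_n$ be relatively quasiconvex in $G$. There is a constant $D>0$ with the following property. Let $J$ be generated by subgroups $\dot H_i\subset H_i$, $1\le i\le n$, and assume that
\begin{equation}\label{far}
d(H_i,gH_i)>D\quad\text{for all $i$ and all } g\in J\setminus H_i .
\end{equation}
\begin{enumerate}
\item $J$ is relatively quasiconvex if and only if every $J\cap H_i$ is. In particular, $J$ is relatively quasiconvex if each $\dot H_i$ has finite index in $H_i$.
\item If every $H_i$ has infinite index in $G$, then so does $J$.
\end{enumerate}
\end{thm}

A subgroup is \textit{separable} if it is an intersection of finite index subgroups. Separability is enough to arrange (\ref{far}).

\begin{cor}\label{separable}
Let $H_1,\dots,H_n$ be separable and relatively quasiconvex in $G$. There is a finite index subgroup $L\subset G$, containing $\bigcap H_i$, such that $\langle \dot H_1,\dots,\dot H_n\rangle$ is relatively quasiconvex for every choice of finite index subgroups $\dot H_i\subset H_i\cap L$. This join has infinite index in $G$ if every $H_i$ has.
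\end{cor}

\begin{rem}
The case $n=2$, $\dot H_i=H_i\cap L$ answers the question of Minasyan and Mineh. The $H_i$ need not be finitely generated. The $\dot H_i$ can be chosen independently of one another, which in \cite{MM} is obtained for virtually abelian peripheral subgroups. Condition (\ref{far}) is (C2), one of the five conditions of the metric theorem \cite[Theorem 3.5]{MM}. Separability cannot simply be omitted; see Remark \ref{example}.
\end{rem}

We turn to the relations in the join of two relatively quasiconvex subgroups $H,K$. Fix a finite index subgroup $C$ of $H\cap K$. For a subgroup $A$ and a maximal parabolic subgroup $P$, write $A_P=A\cap P$. Call $P$ \textit{mixed} if $C_P$ has infinite index in both $H_P$ and $K_P$. The mixed subgroups form finitely many $C$-conjugacy classes (Lemma \ref{finitemixed}). Let $\mathbb M$ be a set of representatives.

\begin{thm}[Amalgamation modulo parabolic relations]\label{amalgam}
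There is a constant $D>0$ with the following property. Let $\dot H\subset H$ and $\dot K\subset K$ be subgroups with $\dot H\cap\dot K=C$. Put $J=\langle\dot H,\dot K\rangle$ and $M_P=\langle \dot H_P,\dot K_P\rangle$. Assume that
\begin{enumerate}
\item[(a)] $d(1,g)>D$ for $g\in(\dot H\cup\dot K)\setminus C$;
\item[(b)] $d(1,gP)>D$ for $P\in\mathbb M$ and $g\in(\dot H\cup\dot K)\setminus CP$;
\item[(c)] for $P\in\mathbb M$ and $m\in M_P$,
\begin{align*}
d(H_P,mH_P)\le D&\ \Longrightarrow\ m\in\dot H_P,\\
d(K_P,mK_P)\le D&\ \Longrightarrow\ m\in\dot K_P,\\
d(H_P,mK_P)\le D&\ \Longrightarrow\ m\in\dot H_P\dot K_P.
\end{align*}
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item The kernel of $\dot H\star_C\dot K\to J$ is the normal closure of the kernels of the maps $\dot H_P\star_{C_P}\dot K_P\to P$, $P\in\mathbb M$.
\item If $\dot H$ and $\dot K$ are relatively quasiconvex, then so is $J$.
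\item $J\cap P=M_P$ for $P\in\mathbb M$. Every parabolic subgroup of $J$ is either $J$-conjugate into one of these $M_P$, or has a finite index subgroup which is $J$-conjugate into $\dot H$ or $\dot K$.
\end{enumerate}
\end{thm}

\begin{rem}
Suppose that $\mathbb M$ is empty, as happens when $K$ is fully quasiconvex or the parabolic subgroups are compatible. Then (b) and (c) are vacuous and $J=\dot H\star_C\dot K$. No finite index subgroup is needed in (3), because a group with a finite orbit in the Bass--Serre tree fixes a vertex. Thus Theorem \ref{amalgam} contains \cite[Theorem 1.1]{Yang} and \cite[Theorem 2]{MS}.

Conditions (b) and (c) are modelled on (C3)--(C5) of \cite{MM}. The new points are the presentation in (1) and the absence of (C2): no hypothesis refers to the whole join. Under the separability assumptions of \cite{MM}, a sharper form of (3) is proved in \cite{Mineh}.
\end{rem}

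Consequently Theorem \ref{amalgam} applies to subgroups which are not known to be separable.

\begin{cor}\label{abelian}
Suppose that $G$ is residually finite and its peripheral subgroups are abelian. Let $H,K$ be relatively quasiconvex with $H\cap K$ finite, and take $C=1$. There is a finite index subgroup $N\subset G$ such that, for all finite index subgroups $\dot H\subset H\cap N$ and $\dot K\subset K\cap N$, the join $\langle\dot H,\dot K\rangle$ is relatively quasiconvex and isomorphic to
$$(\dot H\star\dot K)\big/\langle\!\langle\,[\dot H_P,\dot K_P]:P\in\mathbb M\,\rangle\!\rangle .$$
\end{cor}

\paragraph{2. \textbf{A uniform theorem}}
So far the constants depend on the relative position of the subgroups. The next theorem removes this dependence. It also allows arbitrary additional generators, such as stable letters, from a fixed finite index subgroup.

\begin{thm}[Uniform combination]\label{uniform}
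Suppose that $G$ is residually finite, and let $H_1,\dots,H_n$ be separable and relatively quasiconvex. For every $r\ge1$ there is a finite index normal subgroup $N\subset G$ with the following property. Let $Q_1,\dots,Q_r$ be subgroups of $N$, each of which is cyclic, or parabolic, or of finite index in a $G$-conjugate of some $H_i$. Then $\langle Q_1,\dots,Q_r\rangle$ is relatively quasiconvex.
\end{thm}

\begin{rem}
The subgroup $N$ must depend on $r$ as soon as $G$ has a finitely generated subgroup which is not relatively quasiconvex. When $G$ is hyperbolic and all $Q_l$ are cyclic, the theorem follows from the work of Arzhantseva \cite{Arz} and of Kapovich and Weidmann \cite{KW1}. Unlike Yang's HNN theorem \cite[Theorem 1.2]{Yang}, it makes no claim about a splitting.
\end{rem}

\paragraph{3. \textbf{The approach: sparse families}}
Theorems \ref{join} and \ref{uniform} are proved without normal forms. They rest on the following principle, made precise in Proposition \ref{sparse}: a connected union of uniformly quasiconvex sets is quasiconvex if every large ball meets only a few of them. No control of how the sets intersect is required, and this is why double cosets play no role.

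The idea that a convex hull only notices a few convex pieces at a time comes from the convex combination theorem of Baker and Cooper \cite{BC}. Another criterion for quasiconvexity of infinite unions is given by Groves and Manning \cite[Theorem A.3]{GM2}. For Theorem \ref{uniform} we combine sparse families with carrier graphs of minimal length, a device used by White \cite{White}; related folding arguments appear in \cite{KW2,WW}. The proof of Theorem \ref{amalgam} builds paths similar to Yang's admissible paths \cite{Yang}, selected by a minimality argument as in \cite{MS,MM}.

Section 2 treats sparse families, and Section 3 collects facts on relative quasiconvexity. Theorems \ref{join}, \ref{amalgam} and \ref{uniform} are proved, with their corollaries, in Sections 4, 5 and 6.

\section{Axiomatization: Sparse Families}

\subsection{Notation and conventions}
In this section $(Y,d)$ is a connected hyperbolic graph, not necessarily locally finite. Points are vertices, and a geodesic $[x,y]$ is identified with its vertex set. We write $\nb_t(A)$ for the closed $t$-neighborhood of $A$, $\len(p)$ for the length of a path, and $(x|y)_w$ for the Gromov product. Fix an integer $\delta\ge1$ such that:
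\begin{enumerate}
\item[(H1)] $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$;
\item[(H2)] $(x|y)_w\le d(w,[x,y])\le (x|y)_w+\delta$;
\item[(H3)] geodesic triangles are $\delta$-slim, and the points of $[w,x]$ and $[w,y]$ at distance $t\le (x|y)_w$ from $w$ are at most $\delta$ apart.
\end{enumerate}
Iterating (H1) gives
\begin{equation}\label{log}
(x_0|x_l)_w\ge\min_i\,(x_{i-1}|x_i)_w-\delta\lceil\log_2l\rceil .
\end{equation}

A set $A$ is \textit{$\sigma$-quasiconvex} if every geodesic with endpoints in $A$ lies in $\nb_\sigma(A)$. The \textit{hull} $\Omega(A)$ is the union of all geodesics with endpoints in $A$. It is always $2\delta$-quasiconvex.

The next two lemmas are standard. We include the proofs to fix the constants.

\begin{lem}\label{project}
Let $A$ be $\sigma$-quasiconvex and let $x\in A$ be closest to $y$. Then $(y|x')_x\le\sigma+2\delta$ for all $x'\in A$.
\end{lem}
\begin{proof}
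Let $t=\lfloor(y|x')_x\rfloor$. The point of $[x,y]$ at distance $t$ from $x$ has distance $t$ from $A$, and lies within $\delta$ of $[x,x']$. Hence $t\le\sigma+\delta$.
\end{proof}

\begin{lem}[Broken geodesics]\label{broken}
Let $x_0,\dots,x_n$ be points, $n\ge1$. Let $a_0=a_n=0$ and $a_i\ge(x_{i-1}|x_{i+1})_{x_i}$ for $0<i<n$. Assume that $d(x_{i-1},x_i)>a_{i-1}+a_i+3\delta$ for all $i$. Then
\begin{enumerate}
\item $(x_1|x_n)_{x_0}>2\delta$, and in particular $x_0\ne x_n$;
\item $(x_0|x_n)_{x_i}\le a_i+2\delta$ for all $i$;
\item $[x_0,x_n]$ lies within $\max a_i+5\delta$ of $\bigcup[x_{i-1},x_i]$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $(x_0|x_{i+1})_{x_i}\le a_i+\delta$ by induction on $i$. Indeed, this inequality gives
$$(x_0|x_i)_{x_{i+1}}=d(x_i,x_{i+1})-(x_0|x_{i+1})_{x_i}>a_{i+1}+2\delta,$$
and then (H1) gives the next one. By symmetry $(x_n|x_{i+1})_{x_i}>a_i+2\delta$. This yields (1), and (H1) yields (2). By (H2) there are points $z_i\in[x_0,x_n]$ with $d(z_i,x_i)\le a_i+3\delta$, $z_0=x_0$ and $z_n=x_n$. Each point of $[x_0,x_n]$ lies between some $z_{i-1}$ and $z_i$, so (3) follows from slimness of quadrilaterals.
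\end{proof}

\subsection{Quasiconvexity of sparse unions}
Let $\mathcal A$ be an indexed family of nonempty subsets of $Y$. A \textit{chain} is a finite sequence of members in which consecutive terms intersect. Two members are in the same \textit{component} if a chain joins them. Put
$$\kappa(m,\sigma)=\sigma+\delta+\delta\lceil\log_2(2m+1)\rceil .$$

\begin{defn}[Sparse family]
Let $m\ge3$. A family of $\sigma$-quasiconvex sets is \textit{$(m,\sigma)$-sparse} if every ball of radius $4\kappa(m,\sigma)$ either meets at most $m$ members or is contained in a member.
\end{defn}

The second alternative will take care of horoballs.

\begin{prop}\label{sparse}
The union of each component of an $(m,\sigma)$-sparse family is $\kappa(m,\sigma)$-quasiconvex.
\end{prop}
\begin{proof}
Write $\kappa=\kappa(m,\sigma)$. Given $x,y$ in the union of a component, take a shortest chain $A_1,\dots,A_l$ with $x\in A_1$ and $y\in A_l$. Its terms are distinct members. Any member of the family meets at most three terms, as otherwise the chain could be shortened. Hence every ball of radius $4\kappa$ meets at most $m$ terms.

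Fix a point $z$. We claim that for each interval $I\subset\{1,\dots,l\}$,
\begin{equation}\label{claim}
(u|v)_z\ge t-\kappa\quad\text{for all }u,v\in\bigcup_{i\in I}A_i,\qquad\text{where } t=\min_{i\in I}d(z,A_i).
\end{equation}
We argue by induction on $|I|$. Call a term $A_i$, $i\in I$, \textit{near} if $d(z,A_i)\le t+\kappa$. At least one term is near. Divide $I$ into consecutive \textit{blocks}, each of which is a single near term or a maximal run of terms that are not near.

Two points $u,v$ of one block satisfy $(u|v)_z\ge t-\sigma-\delta$. For a near term this follows from quasiconvexity and (H2). For a run, the inductive hypothesis gives $(u|v)_z>t$. Consecutive blocks intersect, so (\ref{log}) shows that
\begin{equation}\label{blocks}
(u|v)_z\ge t-\kappa\quad\text{if $u,v$ lie in a union of at most $2m+1$ consecutive blocks.}
\end{equation}

Suppose that there are more than $m$ near terms. In the first $m+1$ of them choose points $u_0,\dots,u_m$ within $t+\kappa$ of $z$. These terms span at most $2m+1$ blocks, so
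$$d(u_0,u_i)=d(z,u_0)+d(z,u_i)-2(u_0|u_i)_z\le4\kappa .$$
Thus a ball of radius $4\kappa$ meets $m+1$ terms, which is impossible. There are therefore at most $2m+1$ blocks in all, and (\ref{blocks}) proves (\ref{claim}).

Now let $z\in[x,y]$. Then $(x|y)_z=0$, and (\ref{claim}) for the whole chain gives $d(z,A_i)\le\kappa$ for some $i$.
\end{proof}

\section{Relatively quasiconvex subgroups}

\subsection{The cusped graph}
Let $X$ be the cusped graph of Groves and Manning \cite[Section 3]{GM1}, obtained from a Cayley graph of $G$ by attaching a combinatorial horoball to each peripheral coset. It is locally finite and hyperbolic, and $G$ acts freely on its vertices. From now on $d$ is the metric of $X$, restricted to $G\subset X$ when appropriate. The \textit{depth} of a point is its distance to $G$.

For $k\ge1$, the points of depth at least $k$ span a subgraph whose components are the \textit{$k$-horoballs} $B_P$, one for each maximal parabolic subgroup $P$. Distinct $k$-horoballs are at least $2k$ apart. The stabilizer of $B_P$ is $P$. It is transitive on the points of depth $k$ in $B_P$, so these lie within $d(1,B_P)$ of $P$. We use the following facts.
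\begin{enumerate}
\item[(X1)] For $k>\delta$, the $k$-horoballs are convex \cite[Lemma 3.26]{GM1}.
\item[(X2)] For each $t$ there is $t'$ such that, on a geodesic contained in one combinatorial horoball, every point of depth at most $t$ is within $t'$ of an endpoint. This follows from the description of such geodesics in \cite[Lemma 3.10]{GM1}.
\item[(X3)] For $k>\delta$, let $Y_k$ be obtained from $X$ by joining any two points of the same $k$-horoball by an edge. Then $Y_k$ is hyperbolic, and geodesics of $X$ and of $Y_k$ with the same endpoints are at bounded Hausdorff distance in $Y_k$. The constants do not depend on $k$. This is \cite[Proposition 2.6]{KR} together with (X1).
\end{enumerate}
We enlarge $\delta$ so that (H1)--(H3) hold in $X$ and in all these $Y_k$, and so that $\delta$ bounds the Hausdorff distance in (X3).

\subsection{Relative quasiconvexity}
The following definition is equivalent to the other usual ones by \cite{Hru}.

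\begin{defn}\label{qcdef}
A subgroup $H$ is \textit{relatively quasiconvex} if for each $t$ there is $\mu(t)$ such that every point of $\Omega(H)$ of depth at most $t$ lies within $\mu(t)$ of $H$.
\end{defn}

By (X2), it suffices to check this for $t=0$. Finite index subgroups and finite intersections of relatively quasiconvex subgroups are relatively quasiconvex \cite{Hru}. We also need two general lemmas.

\begin{lem}[{\cite[Proposition 9.4]{Hru}}]\label{intersect}
For subgroups $A,B\subset G$ and $t\ge0$ there is $t'$ such that $\nb_t(A)\cap\nb_t(B)\subset\nb_{t'}(A\cap B)$.
\end{lem}

\begin{lem}[Neumann \cite{Neu}]\label{neumann}
If a group is covered by finitely many cosets of subgroups, then one of these subgroups has finite index.
\end{lem}

\section{Combining finitely many subgroups}

\subsection{The setup}
The group $G$ contains an element $w$ acting loxodromically on $X$; see \cite{Osin}. Choose an integer $c$ with $(w^{-l}|w^l)_1+3\delta\le c$ for all $l\ge0$. This constant is needed only for part (2). Let $\mu$ be a function as in Definition \ref{qcdef} which serves for all $H_i$, and put
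$$\kappa=\kappa(n+2,2\delta),\qquad k=4\kappa+c+1,\qquad D_0=8\kappa+2\mu(k+8\kappa).$$
Let $J$ be as in Theorem \ref{join}, with $D\ge D_0$, and write $J_i=J\cap H_i$.

\begin{lem}\label{hull}
Every point of $\Omega(J)$ of depth at most $c$ lies within $\kappa$ of $g\Omega(J_i)$ for some $g\in J$ and some $i$.
\end{lem}
\begin{proof}
Let $\mathcal A$ consist of all $k$-horoballs and the sets $g\Omega(J_i)$, indexed by $i$ and $gJ_i\in J/J_i$. All members are $2\delta$-quasiconvex. We check that $\mathcal A$ is $(n+2,2\delta)$-sparse.

Consider a ball of radius $4\kappa$. If its center has depth at least $k+4\kappa$, then it lies in a $k$-horoball. Otherwise all its points have depth at most $k+8\kappa$. Suppose that it meets $g\Omega(J_i)$ and $g'\Omega(J_i)$. Since $\Omega(J_i)\subset\Omega(H_i)$, we get $d(gH_i,g'H_i)\le D_0$, and (\ref{far}) gives $gJ_i=g'J_i$. The ball also meets at most one $k$-horoball. So it meets at most $n+1$ members.

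The subgroups $J_i$ generate $J$, so the sets $g\Omega(J_i)$ all belong to one component, whose union contains $J$. By Proposition \ref{sparse}, every point of $\Omega(J)$ is within $\kappa$ of a member of $\mathcal A$. If the point has depth at most $c$, this member is not a horoball, because $k>c+\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{join}}
(1) Suppose that every $J_i$ is relatively quasiconvex. By Lemma \ref{hull}, a point of $\Omega(J)$ of depth $0$ is within $\kappa$ of a point of some $g\Omega(J_i)$. The latter point has depth at most $\kappa$, so it is uniformly close to $gJ_i\subset J$. Hence $J$ is relatively quasiconvex. The converse holds because $J_i$ is then an intersection of two relatively quasiconvex subgroups.

(2) Put $\rho=c+\kappa+\mu(c+\kappa)$. By Lemma \ref{neumann} there is $f\in G$ with $d(f,H_i)>\rho$ for all $i$. We require in addition that $D\ge d(1,f)+\rho$.

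Suppose that $J$ has finite index. Choose $g_l^\pm\in J$ whose distances from $fw^{\pm l}$ are bounded independently of $l$. Then $(g_l^\pm|fw^{\pm l})_f\to\infty$, so (H1) gives $(g_l^-|g_l^+)_f\le c-\delta$ for large $l$. Hence $d(f,\Omega(J))\le c$. By Lemma \ref{hull}, $d(f,gH_i)\le\rho$ for some $g\in J$ and some $i$. Then $d(H_i,gH_i)\le D$, so $gH_i=H_i$ by (\ref{far}). This contradicts the choice of $f$. \qed

\subsection{Proof of Corollary \ref{separable}}
By separability, for each $D$ there is a finite index normal subgroup $N$ such that, for all $i$, every element of $H_iN$ within $D$ of $1$ belongs to $H_i$. As $H_iN$ is a subgroup containing $H_i$, it follows that
\begin{equation}\label{deep}
d(H_i,gH_i)>D\quad\text{for all } g\in H_iN\setminus H_i .
\end{equation}
Take $D$ from Theorem \ref{join} and put $L=\bigcap_i H_iN$. Every subgroup of $L$ satisfies (\ref{far}), so the theorem applies. \qed

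\begin{rem}\label{example}
Let $G_0$ be a hyperbolic group with an infinite normal subgroup $F$ of infinite index which is generated by finite subgroups $A_1,\dots,A_n$. A closed hyperbolic $3$-orbifold fibered by spheres with cone points provides an example. Form $G$ by amalgamating to $G_0$, along each $A_i$, an infinite finitely generated simple group $P_i$. Then $G$ is hyperbolic relative to the $P_i$, and their only virtual join is $J=\langle P_1,\dots,P_n\rangle$. Normal forms give $J\cap G_0=F$. If $J$ were relatively quasiconvex, then so would be $F$. Having no infinite parabolic subgroups, $F$ would then be undistorted in $G$ \cite{Hru}, hence quasiconvex in $G_0$, which is impossible.
\end{rem}

\section{Amalgamation modulo parabolic relations}

\subsection{The setup}
In this section horoballs are $k$-horoballs with $k=8\delta$. A quantity is \textit{bounded}, or $O(1)$, if it has a bound depending only on $X,H,K,C$ and $\mathbb M$. The word \textit{near} means within bounded distance. The constant $D$ is chosen last, larger than finitely many bounded quantities.

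We record two consequences of Lemma \ref{intersect}. For the second, note that only finitely many horoballs meet a given ball.
\begin{enumerate}
\item[(N1)] A point near both $H$ and $K$ is near $C$.
\item[(N2)] Let $B_P$ be near $1$. A point of depth $k$ in $B_P$ which is near $H$ is near $H_P$. The same holds for $K$.
\end{enumerate}

\begin{lem}\label{finitemixed}
There are finitely many $C$-conjugacy classes of mixed subgroups.
\end{lem}
\begin{proof}
The bounds in this proof do not involve $\mathbb M$. Let $P$ be mixed and let $x\in B_P$ be closest to $1$. Since $H_P$ is infinite, there is $h\in H_P$ with $d(x,hx)>7\delta$. By Lemmas \ref{project} and \ref{broken}, applied to $1,x,hx,h$, the point $x$ is within $5\delta$ of $[1,h]$. As $x$ has depth $k$, it is near $H$. Likewise it is near $K$, hence near $C$. So a $C$-translate of $B_P$ meets a fixed ball.
\end{proof}

Let $\Gamma$ be the quotient of $\dot H\star_C\dot K$ by the normal closure in Theorem \ref{amalgam}(1), and let $\phi:\Gamma\to J$ be the natural surjection. The groups $\dot H$, $\dot K$ and $M_P$ $(P\in\mathbb M)$ map to $\Gamma$, and composing with $\phi$ gives their inclusions in $J$. We therefore regard them as subgroups of $\Gamma$.

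Consider the $\Gamma$-set
$$V=\Gamma\sqcup\bigsqcup_{P\in\mathbb M}\Gamma/M_P .$$
Its elements are called \textit{nodes}. Those in $\Gamma$ are \textit{ordinary}, and the others are \textit{cusps}. Associate to each node $v$ a convex set $Z_v\subset X$ by
$$Z_\gamma=\{\phi(\gamma)\},\qquad Z_{\gamma M_P}=\phi(\gamma)B_P .$$
The main task is to prove that $v\mapsto Z_v$ is injective.

Let $\Sigma_H=\{h,\ hM_P: h\in\dot H,\ P\in\mathbb M\}\subset V$, and define $\Sigma_K$ in the same way. The \textit{sheets} are the translates $\gamma\Sigma_H$ and $\gamma\Sigma_K$, indexed by $\Gamma/\dot H$ and $\Gamma/\dot K$. The sheets containing the node $1$ are $\Sigma_H$ and $\Sigma_K$. The sheets containing $M_P$ are $m\Sigma_H$ and $m\Sigma_K$ for $m\in M_P$. A \textit{bridge} in a sheet is a shortest geodesic from $Z_u$ to $Z_v$, where $u\ne v$ are nodes of that sheet.

\begin{lem}\label{bridge}
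Distinct nodes of a sheet have disjoint associated sets. Every bridge in $\Sigma_H$ lies in a bounded neighborhood of $\Omega(\dot H)$, so its points of bounded depth are near $H$. The same holds for $\Sigma_K$.
\end{lem}
\begin{proof}
For the first claim only two cusps need consideration. Suppose that $hB_P=B_{P'}$ with $h\in\dot H$ and $P,P'\in\mathbb M$. Then $d(1,hP)$ is bounded, so $h=cp$ with $c\in C$ and $p\in P$ by (b). Hence $cPc^{-1}=P'$, so $P=P'$ and $h\in\dot H_P\subset M_P$. The two cusps coincide.

Let $[x,y]$ be a bridge between $u,v\in\Sigma_H$. If both nodes are ordinary, it lies in $\Omega(\dot H)$. Otherwise $d(x,y)\ge k$. Choose $x'\in Z_u$ and $y'\in Z_v$ near $\dot H$. Lemma \ref{project} gives $(x'|y)_x\le2\delta$ and $(x|y')_y\le2\delta$. Hence $(y|y')_x\ge6\delta$, and $(x'|y')_x\le3\delta$ by (H1). So $x$ is near $[x',y']$, and by symmetry so is $y$. The second claim follows from slimness of quadrilaterals.
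\end{proof}

\subsection{Normal paths}
A \textit{route} is a sequence of nodes $v_0,\dots,v_n$ in which consecutive terms share a sheet. Since $\dot H$ and $\dot K$ generate $\Gamma$, any two nodes are joined by a route. Its \textit{cost} is
$$\sum_{i=1}^n\bigl(1+d(Z_{v_{i-1}},Z_{v_i})\bigr)+\lambda\cdot\#\{i: v_i\text{ is a cusp}\},$$
where $\lambda$ is a bounded positive integer chosen in the next lemma.

Take a route of least cost between two distinct nodes. Its consecutive terms are distinct. Let $q_i$ be a bridge from $Z_{v_{i-1}}$ to $Z_{v_i}$. For each cusp $v_i$ with $0<i<n$, let $p_i\subset Z_{v_i}$ be a geodesic from the end of $q_i$ to the start of $q_{i+1}$. The concatenation of these sides is called a \textit{normal path}. The endpoints of its sides have depth $0$ or $k$.

\begin{lem}[At a cusp]\label{atcusp}
If $\lambda$ is large enough, then $\len(p_i)>7\delta$ for every side $p_i$.
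\end{lem}
\begin{proof}
Suppose that $p_i=[x,x']$ has length at most $7\delta$. The hypotheses of the theorem are symmetric in $H$ and $K$. After translating, we may thus assume that $v_i=M_P$ and $v_{i-1}\in\Sigma_H$. By Lemma \ref{bridge} and (N2), $x$ is near $H_P$.

Suppose that $v_{i+1}\in m\Sigma_H$ with $m\in M_P$. Then $x'$ is near $mH_P$, so $m\in\dot H_P$ by (c). Thus $v_{i+1}\in\Sigma_H$ and we may delete $v_i$. The cost changes by at most $7\delta-\lambda$.

Otherwise $v_{i+1}\in m\Sigma_K$ with $m\in M_P$. Then $x'$ is near $mK_P$, so $m\in h\dot K_P$ for some $h\in\dot H_P$ by (c). Translation by $h^{-1}$ preserves $v_i$ and $\Sigma_H$, so we may assume that $v_{i+1}\in\Sigma_K$. Now $x$ is near both $H$ and $K$, hence near some $c\in C$. We may replace $v_i$ by the ordinary node $c\in\Sigma_H\cap\Sigma_K$. The cost changes by at most $O(1)-\lambda$.

These bounds do not depend on $\lambda$. For large $\lambda$, both cases contradict minimality.
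\end{proof}

\begin{lem}[At an ordinary node]\label{atpoint}
Let $v_i$ be ordinary, $0<i<n$, and write $q_i=[y,x]$ and $q_{i+1}=[x,z]$. Then $q_i$ and $q_{i+1}$ have length at least $D-O(1)$, and $(y|z)_x$ is bounded.
\end{lem}
\begin{proof}
Translate so that $v_i=1$. The nodes $v_{i\pm1}$ share no sheet, since otherwise deleting $v_i$ would lower the cost. So we may assume that $v_{i-1}\in\Sigma_H\setminus\Sigma_K$ and $v_{i+1}\in\Sigma_K\setminus\Sigma_H$.

If $v_{i-1}$ is ordinary, it lies in $\dot H\setminus C$, and $\len(q_i)>D$ by (a). If $v_{i-1}=hM_P$ with $h\in\dot H$, then $h\notin CP$: otherwise $h\in C\dot H_P$ and $v_{i-1}\in\Sigma_K$. So $\len(q_i)\ge D-O(1)$ by (b). The same applies to $q_{i+1}$.

Let $\alpha$ and $\beta$ be the unit speed parametrizations of $q_i$ and $q_{i+1}$ starting at $1$, and let $\theta=\lfloor(y|z)_1\rfloor$. Then $d(\alpha(t),\beta(t))\le\delta$ for $t\le\theta$. Any node $v\in\Sigma_H\cap\Sigma_K$ could replace $v_i$, so minimality gives
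\begin{equation}\label{replace}
d(y,Z_v)+d(Z_v,z)\ge\len(\alpha)+\len(\beta)-\lambda .
\end{equation}

Suppose that $t\le\theta$ and $\alpha(t)$ has depth at most $k+\delta$. By Lemma \ref{bridge} and (N1), $\alpha(t)$ is near some $c\in C$. Then (\ref{replace}) with $v=c$ gives $2t\le\lambda+O(1)$. Hence there is a bounded $t_0$ such that $\alpha(t)$ has depth greater than $k+\delta$ for $t_0\le t\le\theta$. We may assume that $\theta\ge t_0$. Then $\alpha([t_0,\theta])$ and $\beta([t_0,\theta])$ lie at depth greater than $k$ in a single horoball $B_P$, and $d(1,B_P)\le t_0$.

If $P$ is mixed, then $B_P=Z_v$ for some $v=cM_{P'}$ with $c\in C$ and $P'\in\mathbb M$. This node lies in $\Sigma_H\cap\Sigma_K$, and (\ref{replace}) gives $2\theta\le\lambda$.

If $P$ is not mixed, we may assume by symmetry that $C_P$ has finite index in $H_P$. Since $y$ has depth at most $k$, there is a first $t_1>\theta$ at which $\alpha$ has depth $k$. By Lemma \ref{bridge} and (N2), $\alpha(t_1)$ is near $H_P$. There are only finitely many possibilities for $P$, so $\alpha(t_1)$ is near some $c\in C_P$. Therefore
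$$d(y,c)+d(c,z)\le(\len(\alpha)-t_1)+(t_1-\theta)+(\len(\beta)-\theta)+O(1),$$
and (\ref{replace}) gives $2\theta\le\lambda+O(1)$.
\end{proof}

\begin{lem}\label{inject}
For large $D$, the map $v\mapsto Z_v$ is injective. Moreover, a geodesic with the same endpoints as a normal path lies in a bounded neighborhood of that path, and passes near the endpoints of all its sides.
\end{lem}
\begin{proof}
Consider a normal path between distinct nodes $v_0$ and $v_n$. If $n=1$, use Lemma \ref{bridge}. Let $n\ge2$. The Gromov products at the endpoints of each $p_i$ are at most $2\delta$ by Lemma \ref{project}. Those at the remaining corners are bounded by Lemma \ref{atpoint}, and the sides adjacent to these corners have length at least $D-O(1)$. Every other side is longer than $7\delta$, by Lemma \ref{atcusp} or because it is a bridge ending on a horoball. So Lemma \ref{broken} applies for large $D$, and gives the second assertion.

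It also shows that the endpoints $x,x'$ of the path are distinct, so $Z_{v_0}$ and $Z_{v_n}$ are not the same point. Suppose that they are the same horoball $B$. The point of $q_1$ at distance $2\delta$ from $x$ has distance $2\delta$ from $B$. By Lemma \ref{broken}(1) it is within $\delta$ of $[x,x']\subset B$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{amalgam}}
Lemma \ref{inject} for ordinary nodes says that $\phi$ is injective. This proves (1), and we identify $\Gamma$ with $J$. For cusps it gives $J\cap P=M_P$, $P\in\mathbb M$.

For (2), let $z$ be a point of depth $0$ on a geodesic between distinct elements of $J$. It is near a point of bounded depth on a normal path. By (X2), this point may be taken on a bridge. By Lemma \ref{bridge}, $z$ is near a point of bounded depth in a $J$-translate of $\Omega(\dot H)$ or $\Omega(\dot K)$. If $\dot H$ and $\dot K$ are relatively quasiconvex, it follows that $z$ is uniformly close to $J$.

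To finish (3), we first observe that only finitely many sheets have a bridge ending at a given point $x$. By Lemma \ref{inject}, at most one node $v$ has $x\in Z_v$. An ordinary node lies in two sheets. If $v=M_P$ and bridges in $m\Sigma_H$ and $m'\Sigma_H$ end at $x$, then $x$ is near both $mH_P$ and $m'H_P$, so the sheets coincide by (c). The same holds for $K$, and the observation follows.

Now let $P$ be any maximal parabolic subgroup with $Q=J\cap P$ infinite. We may assume that $B_P$ is not the set of a cusp, since otherwise $Q$ is conjugate to some $M_{P'}$, $P'\in\mathbb M$. Fix a point $x\in B_P$. For $g\in Q$, the geodesics $[1,g]$ and $[x,gx]\subset B_P$ are at Hausdorff distance at most $d(1,x)+2\delta$. By (X2) and Lemma \ref{inject}, there is $R$, independent of $g$, such that the endpoints of all sides of a normal path from $1$ to $g$ lie in $\nb_R(1)\cup\nb_R(g)$.

For all but finitely many $g\in Q$, some side therefore runs from $\nb_R(1)$ to $\nb_R(g)$ and enters $B_P$. This side is not one of the $p_i$, as those lie in other horoballs. So it is a bridge in some sheet $\Sigma$. By the observation, $\Sigma$ and $g^{-1}\Sigma$ belong to a fixed finite set of sheets. Hence $Q$ is covered by a finite set and finitely many cosets of $Q$-stabilizers of sheets. By Lemma \ref{neumann}, one of these stabilizers has finite index in $Q$. It lies in a $J$-conjugate of $\dot H$ or $\dot K$. \qed

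\subsection{Proof of Corollary \ref{abelian}}
Let $P\in\mathbb M$. Since $G$ is residually finite, the profinite closure of $P$ is abelian. It equals $P$, because $P$ is infinite and almost malnormal. So $P$ is separable. The set
$$F=(G\cap\nb_D(1))\cup(H\cap\nb_D(K))\cup(K\cap\nb_D(H))$$
is finite by Lemma \ref{intersect}. Choose a finite index normal subgroup $N$ with $N\cap F=\{1\}$ and $NP\cap F\subset P$ for all $P\in\mathbb M$. Then $\dot H\cap\dot K=1$, and (a) and (b) hold.

As $P$ is abelian, every $m\in M_P$ has the form $ab$ with $a\in\dot H_P$ and $b\in\dot K_P$. If $d(H_P,mH_P)\le D$, then $b\in N\cap F$, so $m\in\dot H_P$. The same argument applies to $K$, and (c) follows. Finally $M_P=\dot H_P\times\dot K_P$, so the kernel of $\dot H_P\star\dot K_P\to P$ is $[\dot H_P,\dot K_P]$. Now apply Theorem \ref{amalgam}. \qed

\section{Uniform combination theorem}

\subsection{The setup}
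Given $r$, put
\begin{gather*}
\kappa=\kappa(9r+2,3\delta),\qquad a=17\kappa+1+2\delta,\qquad b=2a+3\delta,\\
c=2b+4\delta,\qquad s=10c,\qquad k=3s .
\end{gather*}
Horoballs now mean $k$-horoballs. We work in the graph $Y=Y_k$ of (X3), with metric $\hat d$. Balls, geodesics and Gromov products refer to $Y$ unless stated otherwise, but hulls are still taken in $X$. By (X3), hulls are $3\delta$-quasiconvex in $Y$. Horoballs have diameter $1$ and are at least $2k$ apart. A ball of $Y$ which misses all horoballs is the ball of $X$ with the same center and radius, and its points have depth less than $k$.

By residual finiteness and (\ref{deep}), with $D$ large, there is a finite index normal subgroup $N$ with the following properties.
\begin{enumerate}
\item[(S1)] If $1\ne g\in N$ and $x$ has depth less than $k$, then $d(x,gx)>3s+8\kappa$.
\item[(S2)] Let $f\in G$ and $g\in N\setminus fH_if^{-1}$. Then $d(x,y)>8\kappa$ for all $x\in f\Omega(H_i)$ and $y\in gf\Omega(H_i)$ of depth less than $k$.
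\end{enumerate}
Indeed, normality reduces (S1) to the finitely many points $x$ within $k$ of $1$. It reduces (S2) to $f=1$, where $x$ and $y$ lie within $\mu(k)$ of $H_i$ and $gH_i$.

Let $J=\langle Q_1,\dots,Q_r\rangle\subset N$ be as in the theorem. We enlarge each non-cyclic $Q_l$ inside $J$ and give it an invariant set $A_l$. If $Q_l$ lies in a maximal parabolic subgroup $P$, replace it by $J\cap P$ and put $A_l=B_P$. Otherwise it has finite index in some $fH_if^{-1}$; replace it by $J\cap fH_if^{-1}$ and put $A_l=f\Omega(H_i)$. Also put $Q_0=\{1\}$ and $A_0=\{1\}$. Let $I$ be the set of indices for which $A_l$ has been defined.

\subsection{Minimal carriers}

\begin{defn}[Carrier]
A \textit{carrier} is a connected graph $T$ with an action of $J$ and equivariant data as follows.
\begin{enumerate}
\item The vertex set consists of the orbits $J/Q_l$, $l\in I$, of \textit{marked} vertices, and of finitely many free orbits of \textit{unmarked} vertices. The marked vertex $gQ_l$ carries the set $gA_l$. Each unmarked vertex carries a single point of $Y$.
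\item The unoriented edges form finitely many free orbits. Each edge carries a geodesic of $Y$, possibly of length $0$, joining the sets carried by its ends.
\end{enumerate}
The \textit{rank} of $T$ is $e-u$, where $e$ and $u$ are the numbers of orbits of edges and of unmarked vertices. Its \textit{length} is the sum, over the edge orbits, of the lengths of their geodesics.
\end{defn}

There is a carrier of rank $r$. Join the vertex $Q_0$ to $Q_l$ for each $l\in I\setminus\{0\}$, and to $gQ_0$ for a generator $g$ of each remaining $Q_l$, and extend equivariantly. The result is connected because the $Q_l$ generate $J$.

Among carriers of rank at most $r$, choose $T$ of least length and, subject to this, with $e$ least. Then unmarked vertices have valence at least $3$. Indeed, an orbit of unmarked vertices of valence $1$ could be deleted with its edges. At an unmarked vertex of valence $2$ the two edges lie in different orbits, since the quotient graph is connected and has a marked vertex; they could be merged into one geodesic edge. Thus $3u\le2e$, and $e-u\le r$ gives
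$$e\le3r,\qquad u\le2r .$$

Call an edge \textit{long} if its geodesic has length greater than $3s$, and \textit{short} otherwise. A \textit{cluster} is a component of the graph obtained from $T$ by deleting the long edges. For a cluster $\tau$, let $Z_\tau\subset Y$ be the union of the sets carried by its vertices and edges.

\begin{lem}\label{cluster}
Each $Z_\tau$ is $(17\kappa+1)$-quasiconvex.
\end{lem}
\begin{proof}
Consider the family formed by the sets carried by the vertices and edges of $\tau$, together with the sets $\nb_{8\kappa}(B)$ for all horoballs $B$. All members are $3\delta$-quasiconvex. A ball of radius $4\kappa$ which meets a horoball lies in a member.

Consider a ball of radius $4\kappa$ which misses all horoballs. It meets at most one set $\nb_{8\kappa}(B)$. By (S1) and (S2), it meets the set of at most one vertex from each of the at most $3r+1$ vertex orbits. The geodesic of a short edge meets at most one horoball, and the rest of it consists of at most two paths in $X$ of length at most $3s$. By (S1), the ball meets at most one $J$-translate of each of these paths. So it meets at most $6r$ short edges, and at most $9r+2$ members in all.

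The family is therefore $(9r+2,3\delta)$-sparse. By Proposition \ref{sparse}, the union of the component containing the sets of $\tau$ is $\kappa$-quasiconvex. The sets $\nb_{8\kappa}(B)$ are pairwise disjoint, so those in this component meet $Z_\tau$. Their diameter is at most $16\kappa+1$, and the lemma follows.
\end{proof}

Subdivide each long edge at distance $s$ from both ends, using new unmarked vertices. This changes neither rank nor length. The two outer pieces are called \textit{stubs}. A stub attached to $\tau$ carries a geodesic $[x,y]$ of length $s$, from its \textit{foot} $x\in Z_\tau$ to its \textit{tip} $y$.

\begin{lem}\label{stub}
Let $[x,y]$ be a stub attached to $\tau$. Let $y'$ be a point of $Z_\tau$ or the tip of another stub attached to $\tau$. Then $\hat d(y,y')\ge s$ and $(x|y')_y>\delta$.
\end{lem}
\begin{proof}
Suppose first that $y'\in Z_\tau$, or that $y'$ is the tip of a stub in a different orbit. Delete the orbit of the stub $[x,y]$ and insert an orbit of edges joining $y$ to $y'$, subdividing a short edge at $y'$ if necessary. The ends of each deleted stub are still connected, through a new edge and a cluster. So we obtain a carrier of the same rank, and minimality gives $\hat d(y,y')\ge s$.

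In particular, the foot of every stub attached to $\tau$ is a point of $Z_\tau$ closest to its tip. By Lemmas \ref{project} and \ref{cluster}, $(y|z)_x\le a$ for all $z\in Z_\tau$. If $y'\in Z_\tau$, then $(x|y')_y\ge s-a>\delta$, and this case is complete.

Now let $[x',y']$ be another stub attached to $\tau$. If $\hat d(x,x')>b$, Lemma \ref{broken} applies to $y,x,x',y'$. It gives $(x|y')_y>2\delta$ and $(y|y')_x\le a+2\delta$. Since $\hat d(x,y')\ge s$, we get $\hat d(y,y')\ge2s-2a-4\delta\ge s$, as required.

Assume then that $\hat d(x,x')\le b$. We have $\hat d(x,y')\le s+b$, so $(x|y')_y\ge(\hat d(y,y')-b)/2$. It thus suffices to prove that $\hat d(y,y')\ge s$. The only case left is $[x',y']=g[x,y]$ with $1\ne g\in J$.

Suppose that $\hat d(y,y')<s$. Then $(y|y')_x\ge s/2$. For $t\le s/2$ let $y_t$ be the point of $[x,y]$ at distance $t$ from $x$. It lies within $\delta$ of $[x,y']$, hence within $b+2\delta$ of a point $z\in[x',y']$. Along both stubs, the distance to $Z_\tau$ equals the distance to the foot. So $z$ is within $b+2\delta$ of $gy_t$, and
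$$\hat d(y_t,gy_t)\le c\qquad(0\le t\le s/2).$$
The points $y_0$ and $y_{2c+2}$ cannot both lie within $c$ of horoballs, because horoballs have diameter $1$ and are at least $2k$ apart. For one of these two points, the ball of radius $c$ is therefore a ball of $X$ missing all horoballs. The element $g$ moves this point by at most $c$ in $X$, contrary to (S1).
\end{proof}

\subsection{Proof of Theorem \ref{uniform}}
Let $Z$ be the union of all sets carried by $T$. We claim that for $g\in J$, every geodesic of $Y$ from $1$ to $g$ lies in $\nb_{a+6\delta}(Z)$.

Take an embedded path in $T$ from the vertex $Q_0$ to $gQ_0$. If it has no long edge, the claim follows from Lemma \ref{cluster}. Otherwise let $y_1,y_1',\dots,y_p,y_p'$ be the tips of its long edges, in order, and consider the sequence
$$1,\ y_1,\ y_1',\ \dots,\ y_p,\ y_p',\ g .$$
Consecutive terms are at least $s$ apart, by Lemma \ref{stub} and the definition of a long edge. Let $y$ be one of the tips, with foot $x$. One neighbor $y''$ of $y$ in the sequence is the other tip of the same long edge, so $(x|y'')_y=0$. The other neighbor $y'$ satisfies $(x|y')_y>\delta$ by Lemma \ref{stub}. Hence $(y'|y'')_y\le\delta$ by (H1).

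By Lemma \ref{broken}, $[1,g]$ lies within $6\delta$ of the broken geodesic through this sequence. The sides $[y_i,y_i']$ may be taken in $Z$. Each other side lies within $2\delta$ of the union of at most two stubs and a geodesic with endpoints in some $Z_\tau$. By Lemma \ref{cluster}, it lies in $\nb_a(Z)$. This proves the claim.

Finally, let $z$ be a point of depth $0$ on a geodesic of $X$ from $1$ to $g$. By the claim and (X3), $\hat d(z,Z)\le a+7\delta<k$. The ball of this radius about $z$ misses all horoballs, so $d(z,z')<k$ for some $z'\in Z$ of depth less than $k$. Then $z'$ lies either in one of finitely many $J$-orbits of points, or in a $J$-translate of a set $A_l=f\Omega(H_i)$. In the second case it is within $\mu(k)$ of the corresponding translate of $fH_i$. As $Q_l$ has finite index in $fH_if^{-1}$, the coset $fH_i$ lies in a finite neighborhood of $Q_l\subset J$. In both cases $d(z,J)$ is bounded independently of $g$ and $z$. Hence $J$ is relatively quasiconvex. \qed

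\end{document}
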